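\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\cj}[2]{{}^{#1}{#2}}
\numberwithin{equation}{section}

\begin{document}

\title[Invariable generation and finite presentation]{Invariable generation in finitely presented and in amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Minasyan and, independently, Goffer and Lazarovich found finitely invariably generated groups with a subgroup of index $2$ that is not invariably generated. Their groups are not finitely presented.

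For every $k\ge 2$ we construct a finitely presented torsion-free group, invariably generated by two elements, with a normal subgroup of index $k$ that is not invariably generated. If more invariable generators are allowed, the quotient can be any non-trivial finite group. The same method gives finitely generated elementary amenable examples, answering a question of Cox and Thillaisundaram. We also show that the free solvable group of rank $2$ and derived length $3$ is not finitely invariably generated, answering a question of Kantor, Lubotzky and Shalev.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a subset of a group $G$. One says that $S$ \emph{invariably generates} $G$ if, whichever conjugate of each element of $S$ we pick, the chosen conjugates generate $G$. The group is called IG if it has such a subset, and FIG if it has a finite one. The terminology is due to Dixon \cite{Dix}. For infinite groups these properties were studied by Wiegold \cite{Wie1,Wie2} and by Kantor, Lubotzky and Shalev \cite{KLS}, and we will use the following standard reformulation.

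\begin{rem}\label{rem:equiv}
For a subset $S$ of a group $G$ the following are equivalent:
\begin{itemize}
\item $S$ invariably generates $G$;
\item no proper subgroup of $G$ contains a conjugate of every element of $S$;
\item in every transitive action of $G$ on at least two points, some element of $S$ has no fixed point.
\end{itemize}
\end{rem}

Both properties pass to quotients, to extensions and to overgroups of finite index. In particular, virtually solvable groups are IG and finitely generated virtually abelian groups are FIG \cite{Wie1,KLS}. Wiegold \cite{Wie2} and Kantor, Lubotzky and Shalev \cite[Problems 1, 2]{KLS} asked whether the properties also pass to subgroups of finite index. Minasyan \cite{Min} and Goffer and Lazarovich \cite{GL} showed independently that they do not. Both papers construct a FIG group with a non-IG subgroup of index $2$, and the group in \cite{Min} is torsion-free and invariably generated by two elements. Minasyan remarks that his method should extend to every index.

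These examples are direct limits of non-elementary hyperbolic groups. Such a limit cannot be both finitely presented and IG, because it would then coincide with one of the hyperbolic groups, and these are not IG by a theorem of Gelander \cite{Gel}. Our main result provides finitely presented examples, for every index.

\begin{thm}\label{thm:fp}
Let $F$ be a non-trivial finite group. There is a finitely presented torsion-free group $G$ with a normal subgroup $N$ such that
\begin{itemize}
\item[(i)] $G/N\cong F$;
\item[(ii)] $N$ is not IG;
\item[(iii)] every subgroup of $G$ that properly contains $N$ is FIG;
\item[(iv)] if $F$ is cyclic, then $G$ is invariably generated by two elements.
\end{itemize}
\end{thm}

Thus neither IG nor FIG is a commensurability invariant of finitely presented groups. The groups of \cite{Min,GL} and of Theorem~\ref{thm:fp} contain non-abelian free subgroups, but this too can be avoided.

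\begin{thm}\label{thm:amen}
For every non-trivial finite group $F$ there is a finitely generated elementary amenable group $G$ with a normal subgroup $N$ satisfying \textup{(i)--(iv)} of Theorem~\ref{thm:fp}.
\end{thm}

Here $N$ is a finitely generated amenable group which is not IG. This answers a question of Cox and Thillaisundaram \cite[Question 1]{CT}, recently restated in \cite{NPT}.

The papers \cite{Min,GL} also construct finitely generated IG groups that are not FIG, answering a question of Cox \cite{Cox}. These are again limits of hyperbolic groups, and \cite[Question 3]{CT} asks for more natural examples. Kantor, Lubotzky and Shalev proved that finitely generated metabelian groups are FIG \cite[Proposition 2.11]{KLS}, and asked whether all finitely generated solvable groups are FIG \cite[Problem 3]{KLS}; see also \cite{GGJ}. The profinite version of this question has a positive answer, due to Detomi and Lucchini \cite{DL}. For abstract groups the answer is negative.

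\begin{thm}\label{thm:solv}
Let $r\ge 2$ and $d\ge 1$ be integers. The free solvable group of rank $r$ and derived length $d$ is FIG if and only if $d\le 2$.
\end{thm}

In particular, the free solvable group of rank $2$ and derived length $3$ is a $2$-generated torsion-free group which is IG but not FIG. We have not been able to find a finitely presented group which is IG but not FIG, nor do we obtain a group as in Theorem~\ref{thm:fp} which is also amenable.

\subsection{Outline of the arguments}
No small cancellation is used. We start from a perfect group $E$ acting on an infinite alphabet $\Omega$ and build a finitely generated group $K$ with $K\cong K\wr_\Omega E$. This follows P.~M.~Neumann's construction \cite{Neu} for a finite alphabet. The embedding of $K$ as one coordinate of the wreath product defines an ascending HNN-extension $\langle K,t\rangle$. It is finitely presented by the mechanism used by Grigorchuk \cite{Gri} and Bartholdi \cite{Bar} for branch groups. The group $G$ is an extension of $\langle K,t\rangle$ by a group $P$ of automorphisms, which acts on words over $\Omega$ letter by letter through its quotient $F$. (An outer automorphism is also used to force generation in \cite{GL}.) The subgroup $N$ is the kernel of the map $G\to F$.

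To see that $N$ is not IG we use the fact that $\Omega$ is infinite. Every conjugacy class is given its own set of letters, and below these letters we twist a subtree of the tree of words so that a member of the class preserves it.

The group $E$ preserves a partition of $\Omega$ into finite blocks, and $P$ moves letters only inside their blocks. A subgroup which surjects onto $P$ must therefore look the same, up to the action of $P$, below certain pairs of letters in one block. This symmetry rules out the twisting. The proof is a length reduction, of a kind familiar from branch groups, applied to subgroups instead of elements (Lemma~\ref{lem:descent}).

The proof of Theorem~\ref{thm:solv} is short and independent of the rest. It is given in Section~\ref{sec:solv}.

\section{Preliminaries}

\subsection{Notation and terminology}
We write $\N=\{1,2,\dots\}$, $[x,y]=xyx^{-1}y^{-1}$ and $\cj{g}{X}=gXg^{-1}$. The derived subgroup of a group $V$ is $V'$. All actions are on the left. The set of finite words over an alphabet $\Omega$, including the empty word, is denoted by $\Omega^*$, and $\Omega^n$ is the set of words of length $n$.

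\subsection{Permutational wreath products}
Let $E$ be a group acting on a set $\Omega$, not necessarily faithfully, and let $V$ be a group. The restricted wreath product is
\[
V\wr_\Omega E=\Bigl(\bigoplus_{\omega\in\Omega}\iota_\omega(V)\Bigr)\rtimes E,\qquad e\,\iota_\omega(v)\,e^{-1}=\iota_{e\omega}(v),
\]
where $\iota_\omega$ identifies $V$ with its copy at $\omega$. It is torsion-free, perfect or elementary amenable whenever both $V$ and $E$ are. We will need one direction of Cornulier's criterion for finite presentability.

\begin{thm}[\cite{Cor}]\label{thm:cor}
Suppose that $V$ and $E$ are finitely presented, and that $E$ acts on $\Omega$ with finitely generated stabilizers and with finitely many orbits on $\Omega\times\Omega$. Then $V\wr_\Omega E$ is finitely presented.
\end{thm}

\subsection{Some perfect groups}

\begin{rem}\label{rem:perfect}
If $M$ is an abelian normal subgroup of $V$ and $V/M$ is perfect, then $V'$ is perfect and maps onto $V/M$. Indeed, $V=V''M$, so $V/V''$ is abelian and $V'=V''$.
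\end{rem}

\begin{lemma}\label{lem:A}
Every finite perfect group is a quotient of a finitely generated, torsion-free, perfect, virtually abelian group.
\end{lemma}

\begin{proof}
Write the finite group as $\Phi/R$, where $\Phi$ is free of finite rank. The group $\Phi/R'$ is finitely generated and virtually abelian, and it is well known to be torsion-free. (Suppose that $x\in\Phi$ has finite order modulo $R'$ and put $\Phi_1=\langle x,R\rangle$. Then $R'\le\Phi_1'\le R$. Since $\Phi_1/\Phi_1'$ and $R/R'$ are torsion-free, we get first $x\in R$ and then $x\in R'$.) By Remark~\ref{rem:perfect}, the derived subgroup of $\Phi/R'$ is as required.
\end{proof}

We will consider groups $Q$ acting on a set $I$ with a base point $i_0$, subject to the following condition.
\begin{itemize}
\item[$(*)$] There are pairwise disjoint subsets $I_0,I_1,I_2,\dots$ of $I$ and elements $u_1,u_2,\dots$ of $Q$ such that $i_0\in I_0$, $u_ni_0\in I_n$, and
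\[
i\in I_j\iff u_ni\in I_j\qquad\text{for all } n\ge1,\ j\ge 0,\ i\in I\setminus\{i_0\}.
\]
\end{itemize}

\begin{lemma}\label{lem:Q}
There is a finitely generated perfect group $Q$ with a transitive action satisfying $(*)$. Moreover, we can arrange either one of the following:
\begin{enumerate}[(a)]
\item $Q$ is finitely presented and torsion-free, and the action is $2$-transitive with finitely generated stabilizers;
\item $Q$ is elementary amenable.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Thompson's group $T$ is finitely presented and simple. It acts $2$-transitively on the set $I$ of dyadic points of the circle, with finitely generated stabilizers (see \cite{CFP}). The lifts of its elements to the real line form a torsion-free central extension of $T$ by $\Z$. Let $Q$ be the derived subgroup of this extension, acting on $I$ through $T$. By Remark~\ref{rem:perfect}, $Q$ is a perfect extension of $T$ by a cyclic group, so it has the properties listed in (a).

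Fix $i_0\in I$. Ping-pong on four disjoint closed dyadic arcs missing $i_0$ gives a free subgroup of rank $2$ in $Q$, no non-trivial element of which fixes $i_0$. Inside it take a free subgroup with basis $u_1,u_2,\dots$. For $n\ge1$ let $I_n$ consist of the points $wi_0$, where $w$ is a reduced word in this basis whose rightmost letter is $u_n$. Let $I_0$ consist of the points $wi_0$ for all other reduced words $w$. Multiplying a non-empty word $w$ by $u_n$ on the left does not change its rightmost letter unless $w=u_n^{-1}$, and both $u_n^{-1}i_0$ and $i_0$ lie in $I_0$. So $(*)$ holds.

(b) Let $V$ be an infinite finitely generated perfect virtually abelian group, which exists by Lemma~\ref{lem:A}. Let $I=V\times(\N\cup\{0\})$, viewed as a union of rays which $V$ permutes by left multiplication. For distinct $x,y\in V$ define a permutation $\tau_{x,y}$ of $I$, as in Houghton's groups, by
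\[
(x,n+1)\mapsto(x,n),\qquad (x,0)\mapsto(y,0),\qquad (y,n)\mapsto(y,n+1)\qquad(n\ge0),
\]
with all other points fixed. Put $\tau_{x,x}=1$. Let $Q\le \Sym(I)$ be generated by $V$ and all $\tau_{x,y}$. It is transitive on $I$. The elements $\tau_{x,y}$ generate a normal subgroup of $Q$, which is an extension of a group of finitary permutations by an abelian group. Hence $Q$ is elementary amenable.

We have $\tau_{x,z}=\tau_{y,z}\tau_{x,y}$ for all $x,y,z\in V$, and so $\tau_{1,xy}=x\tau_{1,y}x^{-1}\tau_{1,x}$. It follows that $Q$ is finitely generated and that $x\mapsto\tau_{1,x}Q'$ is a homomorphism $V\to Q/Q'$. As $V$ is perfect, so is $Q$. Finally, choose distinct elements $x_0=1,x_1,x_2,\dots$ of $V$. Then $(*)$ holds with $i_0=(1,0)$, $u_n=\tau_{1,x_n}$ and $I_j$ the ray indexed by $x_j$.
\end{proof}

\section{Construction of the groups}\label{sec:constr}

Fix a non-trivial finite group $F$, and let $Q$, $I$, $i_0$ be as in Lemma~\ref{lem:Q}. We speak of \emph{case (a)} or \emph{case (b)} according to the choice of $Q$.

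\subsection{The alphabet}
The group $F$ acts freely, by even permutations, on $\Delta=F\times\{1,2,3,4\}$. Thus $F\le\Alt(\Delta)$, and $|\Delta|\ge 8$. Let $A\to\Alt(\Delta)$ be an epimorphism provided by Lemma~\ref{lem:A}. Choose a subgroup $P\le A$ with image $F$, taking $P$ cyclic if $F$ is cyclic, and let $P_0$ be the kernel of $P\to F$. Put
\[
E=A\wr_I Q,\qquad \Omega=I\times\Delta .
\]
The group $E$ acts on $\Omega$: $Q$ acts on the first coordinate, and the copy of $A$ at $i$ acts on $\{i\}\times\Delta$. We call the elements of $\Omega$ \emph{letters} and the sets $\{i\}\times\Delta$ \emph{blocks}.

The group $E$ is finitely generated and perfect. It is transitive on $\Omega$ and permutes the blocks, and the stabilizer of a letter fixes no other letter. In case (b), $E$ is elementary amenable. In case (a), it is torsion-free, and it is finitely presented by Theorem~\ref{thm:cor}. In that case it also has three orbits on $\Omega\times\Omega$, and its letter stabilizers are finitely generated. Indeed, the stabilizer of $(i,\delta)$ is generated by the stabilizer of $i$ in $Q$, a finite index subgroup of the copy of $A$ at $i$, and one other copy of $A$.

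Choose distinct points $i_1,i_2,i_3\in I\setminus\{i_0\}$ and a point $\delta\in\Delta$, and set
\[
C_j=\{i_j\}\times\Delta\quad(j=0,1,2,3),\qquad o=(i_0,\delta),\qquad o'=(i_3,\delta).
\]
Let $\pi\colon P\to E$ be the diagonal embedding of $P$ into the two copies of $A$ at $i_1$ and $i_2$. From now on we regard $P$ as an abstract group, acting on $\Omega$ through $\pi$. It preserves every block and fixes every letter outside $C_1\cup C_2$. The subgroup $P_0$ acts trivially, and every element of $P\setminus P_0$ moves all letters of $C_1\cup C_2$.

\subsection{A group which is its own wreath product}
Write $W(V)=V\wr_\Omega E$. A homomorphism $\theta\colon V_1\to V_2$ induces a homomorphism $W(\theta)\colon W(V_1)\to W(V_2)$ which is the identity on $E$. Let $D=\{d_e\mid e\in E\}$ be a second copy of $E$, let $U=E*D$, and define $\varphi\colon U\to W(U)$ by
\[
\varphi(e)=e,\qquad \varphi(d_e)=\iota_o(d_e)\,\iota_{o'}(e)\qquad(e\in E).
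\]
This homomorphism is surjective. Indeed, if $x\in E$ fixes $o$ and moves $o'$, then
\[
[\varphi(d_e),x\varphi(d_{f})x^{-1}]=\iota_o([d_e,d_{f}])\qquad\text{for all } e,f\in E .
\]
As $D$ is perfect, the image of $\varphi$ contains $\iota_o(D)$, and hence $\iota_{o'}(E)$. It also contains the transitive group $E$, so it is all of $W(U)$.

Define $\theta_n\colon U\to W^n(U)$ by $\theta_0=\mathrm{id}$ and $\theta_{n+1}=W(\theta_n)\circ\varphi$, and put $R_n=\ker\theta_n$. Then
\begin{equation}\label{eq:Rn}
R_{n+1}=\varphi^{-1}\Bigl(\bigoplus_{\omega}\iota_\omega(R_n)\Bigr),
\end{equation}
so $R_0\le R_1\le\cdots$ by induction. Let $R_\infty=\bigcup_nR_n$ and $K=U/R_\infty$. By \eqref{eq:Rn}, $\varphi$ induces an isomorphism $K\to W(K)$, and we use it to identify
\[
K=K\wr_\Omega E .
\]
In this way each $\iota_\omega$ becomes an injective endomorphism of $K$. The group $K$ is generated by $E$ and by the image of $D$, which we again call $D$. So $K$ is finitely generated and perfect. In case (a) all the groups $W^n(U)$ are torsion-free, and therefore so is $K$.

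Let $p\in P$ act on $E$ as conjugation by $\pi(p)$, and on $D\cong E$ in the same way. This is an action of $P$ on $U$. Whenever $P$ acts on a group $V$, it acts on $W(V)$: on $E$ as before, and by $p\cdot\iota_\omega(v)=\iota_{p\omega}(p\cdot v)$. Since $P$ fixes $o$ and $o'$, the map $\varphi$ is $P$-equivariant, and hence so are all $\theta_n$. We can thus form the semidirect product $L=K\rtimes P$. In it $P$ normalizes $E$ and $D$, and
\[
pep^{-1}=\pi(p)e\pi(p)^{-1},\qquad p\,\iota_\omega(k)\,p^{-1}=\iota_{p\omega}(pkp^{-1})\qquad(p\in P,\ e\in E,\ k\in K).
\]

Every $g\in L$ has a unique expression $g=e\prod_\omega\iota_\omega(k_\omega)\cdot p$, where $e\in E$, $k_\omega\in K$ and $p\in P$. Put $g\omega=e(p\omega)$, and define the \emph{section} of $g$ at $\omega$ to be $g|_\omega=k_{p\omega}\,p\in L$. For $g,h\in L$ and $k\in K$ we have
\begin{equation}\label{eq:sections}
g\,\iota_\omega(k)\,g^{-1}=\iota_{g\omega}\bigl(g|_\omega\, k\, g|_\omega^{-1}\bigr),\qquad (gh)|_\omega=g|_{h\omega}\,h|_\omega .
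\end{equation}
So $L$ acts on $\Omega^*$, not faithfully, by the rule $g(\omega v)=(g\omega)(g|_\omega v)$. We record how the generators act.
\begin{itemize}
\item An element of $E$ has trivial sections. It changes at most the first letter of a word.
\item The element $d_e$ fixes every letter. Its sections are $d_e$ at $o$, $e$ at $o'$, and $1$ elsewhere. It changes at most one letter of any word.
\item All sections of $p\in P$ are equal to $p$, so $p$ acts letter by letter. In particular, $P_0$ acts trivially on $\Omega^*$.
\end{itemize}

\subsection{The HNN-extension}
Since $P$ fixes $o$, the formula $\psi(kp)=\iota_o(k)p$, for $k\in K$ and $p\in P$, defines an injective endomorphism of $L$. Note that $\psi(g)(ov)=o\,g(v)$ for all $g\in L$ and $v\in\Omega^*$. Let
\[
G_K=\langle L,t\mid tgt^{-1}=\psi(g),\ g\in L\rangle .
\]

For a word $w=\omega_1\cdots\omega_n$ put $\iota_w=\iota_{\omega_1}\circ\dots\circ\iota_{\omega_n}$. In order to prove Theorems~\ref{thm:fp} and~\ref{thm:amen} together, we let $\Gamma$ denote either $K$ or $E$, and we set
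\[
\widehat\Gamma=\langle\iota_w(\Gamma)\mid w\in\Omega^*\rangle\le K,\qquad B_\Gamma=\bigcup_{n\ge0}t^{-n}\,\widehat\Gamma\, t^n .
\]
Thus $\widehat K=K$, while $\widehat E$ is the ascending union of the iterated wreath products $W^n(E)$. The group $\widehat\Gamma$ is normalized by $P$, and it contains $E$ and all $\iota_\omega(\widehat\Gamma)$. Define
\[
G_\Gamma=B_\Gamma\rtimes(P\times\langle t\rangle)\le G_K,\qquad N_\Gamma=B_\Gamma\rtimes(P_0\times\langle t\rangle).
\]
For $\Gamma=K$ this agrees with the previous definition of $G_K$. Clearly $N_\Gamma\lhd G_\Gamma$ and $G_\Gamma/N_\Gamma\cong F$.

\begin{lemma}\label{lem:fp}
In case \textup{(a)}, $G_K$ is finitely presented and torsion-free. In case \textup{(b)}, $G_E$ is finitely generated and elementary amenable.
\end{lemma}

\begin{proof}
Since $E$ is transitive on $\Omega$, the group $G_\Gamma$ is generated by $\Gamma$, $P$ and $t$. In case (b), $B_E$ is an ascending union of copies of the elementary amenable group $\widehat E$, which gives the second claim. In case (a), both $B_K$ and $P\times\langle t\rangle$ are torsion-free. As $G_K=\langle K,t\rangle\rtimes P$ and $P$ is finitely presented, it remains to show that the HNN-extension $\langle K,t\rangle$ is finitely presented.

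Let $\Phi$ be the free group on a finite generating set $\mathcal X$ of $U$, and let $\widetilde R_n$, $n\le\infty$, be the preimage of $R_n$ in $\Phi$. The group $\Phi/\widetilde R_1\cong W(U)$ is finitely presented by Theorem~\ref{thm:cor}, so $\widetilde R_1$ is the normal closure of a finite set $\mathcal R$. As $\varphi$ is onto, there is an endomorphism $\sigma$ of $\Phi$ such that $\varphi(\sigma(x))=\iota_o(x)$ in $W(U)$ for all $x\in\mathcal X$.

The subgroup $\bigoplus_\omega\iota_\omega(R_n)$ is the normal closure of $\iota_o(R_n)$ in $W(U)$. So \eqref{eq:Rn} says that $\widetilde R_{n+1}$ is the normal closure of $\mathcal R\cup\sigma(\widetilde R_n)$ in $\Phi$. Hence $\widetilde R_\infty$ is the smallest normal subgroup of $\Phi$ which contains $\mathcal R$ and is mapped into itself by $\sigma$. In other words, $K=\langle\mathcal X\mid\sigma^n(\mathcal R),\ n\ge0\rangle$. Since $\sigma$ induces $\iota_o$ on $K$,
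\[
\langle K,t\rangle=\langle\mathcal X,t\mid \sigma^n(\mathcal R)\ (n\ge 0),\ txt^{-1}=\sigma(x)\ (x\in\mathcal X)\rangle .
\]
The relators in $\sigma^n(\mathcal R)$ with $n\ge1$ follow from the others, so this group is finitely presented.
\end{proof}

\section{Invariable generation can be lost at any finite index}\label{sec:main}

We keep the notation of Section~\ref{sec:constr}. The arguments in this section apply to both choices of $Q$ and to both choices of $\Gamma$.

\subsection{A proper subgroup meeting every conjugacy class}

\begin{prop}\label{prop:nonIG}
The group $N_\Gamma$ is not IG.
\end{prop}

\begin{proof}
Take $I_j$ and $u_n\in Q\le E$ from $(*)$, and put $O_j=I_j\times\{\delta\}$ and $O=\bigcup_{j\ge0}O_j$. Then $O\ne\Omega$, $o\in O_0$, $u_no\in O_n$, and
\begin{equation}\label{eq:O}
\omega\in O_j\iff u_n\omega\in O_j\qquad\text{for all } n\ge1,\ j\ge0,\ \omega\ne o .
\end{equation}
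Let $(k_n,p_n,m_n)$, $n\in\N$, be an enumeration of $\widehat\Gamma\times P_0\times\N$. Put $c_0=1$ and
\[
c_n=k_n\,\iota_o^{\,m_n-1}(p_nu_n^{-1}p_n^{-1})\in\widehat\Gamma\qquad(n\in\N),
\]
so that
\begin{equation}\label{eq:conj}
u_n\cdot\iota_o(k_n)\,p_n\,t^{m_n}\cdot u_n^{-1}=u_n\iota_o(c_n)\cdot p_n\,t^{m_n}.
\end{equation}
Define a set $\Lambda\subseteq\Omega^*$ by induction on the length of words. It contains the empty word, and
\[
\omega v\in\Lambda\iff \omega\in O_j\text{ and } c_j^{-1}v\in\Lambda\text{ for some } j\ge0 .
\]
In particular, $\Lambda\cap\Omega=O$, and $ov\in\Lambda$ if and only if $v\in\Lambda$. Let $M$ be the stabilizer of $\Lambda$ in $\widehat\Gamma P_0$. It contains $P_0$.

For $g\in\widehat\Gamma P_0$, the element $\psi(g)$ sends $ov$ to $o\,g(v)$ and fixes all words that do not start with $o$. So $\psi(g)\in M$ if and only if $g\in M$. It follows that
\[
H=\Bigl(\bigcup_{j\ge0}t^{-j}Mt^j\Bigr)\langle t\rangle
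\]
is a subgroup of $N_\Gamma$ with $H\cap\widehat\Gamma P_0=M$. Choose $e\in E$ with $eo\notin O$. Then $e\notin M$, and so $H\ne N_\Gamma$.

Every element of $N_\Gamma$ is conjugate, by a power of $t$, to an element $\iota_o(k)\,p\,t^m$ with $k\in\widehat\Gamma$, $p\in P_0$ and $m\in\Z$. We will show that this element has a conjugate in $H$. After passing to inverses if necessary, we may assume that $m\ge0$.

Suppose that $m=0$. Then $e\,\iota_o(k)p\,e^{-1}=\iota_{eo}(k)\cdot epe^{-1}$. The first factor moves only words starting with $eo$, none of which lie in $\Lambda$. The second factor acts trivially on $\Omega^*$. So this conjugate lies in $M$.

Suppose that $m>0$, so that $(k,p,m)=(k_n,p_n,m_n)$ for some $n$. By \eqref{eq:conj} it is enough to check that $u_n\iota_o(c_n)\in M$. This element sends $ov$ to $(u_no)(c_nv)$. As $u_no\in O_n$, each of these two words lies in $\Lambda$ exactly when $v$ does. For $\omega\ne o$ it sends $\omega v$ to $(u_n\omega)v$, and by \eqref{eq:O} either both or neither of these words lie in $\Lambda$.

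Thus the proper subgroup $H$ meets every conjugacy class of $N_\Gamma$.
\end{proof}

\subsection{Sections of subgroups}
Fix an element $a\in P\setminus P_0$. For a subgroup $X\le K$ and a word $w\in\Omega^*$ define
\[
X|_w=\{k\in K\mid\iota_w(k)\in X\}.
\]
Then $X|_{vw}=(X|_v)|_w$, and \eqref{eq:sections} gives
\begin{equation}\label{eq:subsec}
(\cj{g}{X})|_{g\omega}=\cj{g|_\omega}{(X|_\omega)}\qquad(g\in L,\ \omega\in\Omega).
\end{equation}
In particular, $(\cj{a}{X})|_{aw}=\cj{a}{(X|_w)}$ for every word $w$.

\begin{defn}
A subgroup $X\le K$ is \emph{$a$-invariant} if $\cj{a}{X}=X$. It is \emph{symmetric} if $(\cj{a}{X})|_w=X|_w$ for all words of the form $w=o^n\omega$, where $n\ge0$ and $\omega\in\Omega\setminus\{o\}$.
\end{defn}

Every $a$-invariant subgroup is symmetric. The words $o^n\omega$ are permuted by $a$, so a symmetric subgroup $X$ has the following properties.
\begin{enumerate}[(S1)]
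\item For all $j\in\Z$, the subgroup $\cj{a^j}{X}$ is symmetric, and $(\cj{a^j}{X})|_\omega=X|_\omega$ for $\omega\ne o$.
\item $X|_{a\omega}=\cj{a}{(X|_\omega)}$ for all $\omega\ne o$.
\item If $a\omega=\omega$, then $X|_\omega$ is symmetric. If also $\omega\ne o$, then $X|_\omega$ is $a$-invariant.
\end{enumerate}

The next lemma is where the blocks are used.

\begin{lemma}\label{lem:descent}
Let $X_1,X_2,\dots$ be subgroups of $K$ and let $\beta_1,\beta_2,\dots$ be letters in $C_1\cup C_2$. Suppose that, for every $j$, we have $X_{j+1}=X_j|_{\beta_j}$, and $X_j|_\omega$ is $a$-invariant for all $\omega\ne\beta_j$ in the block of $\beta_j$. If $X_1$ is conjugate in $K$ to a symmetric subgroup, then $X_j$ is symmetric for all large $j$.
\end{lemma}

\begin{proof}
We will find, by induction, elements $g_j\in K$ and symmetric subgroups $Z_j$ with $X_j=\cj{g_j}{Z_j}$. For $j=1$ they exist by assumption. Suppose that $g=g_j$ and $Z=Z_j$ have been found, and put $\lambda=g^{-1}\beta_j$. By \eqref{eq:subsec},
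\[
X_{j+1}=\cj{g|_\lambda}{(Z|_\lambda)}.
\]
If $a\lambda=\lambda$, then in view of (S3) we can take $Z_{j+1}=Z|_\lambda$ and
\begin{equation}\label{eq:g1}
g_{j+1}=g|_\lambda .
\end{equation}
Otherwise $\lambda\neq o$, and $\mu=a\lambda$ is another letter in the block of $\lambda$. Since $g$ permutes the blocks, $g\mu$ is a letter other than $\beta_j$ in the block of $\beta_j$. So the subgroup $Z_{j+1}=X_j|_{g\mu}$ is $a$-invariant. By \eqref{eq:subsec} and (S2), $Z_{j+1}=\cj{g|_\mu a}{(Z|_\lambda)}$. Hence $X_{j+1}=\cj{g_{j+1}}{Z_{j+1}}$, where
\begin{equation}\label{eq:g2}
g_{j+1}=g|_\lambda\cdot a^{-1}(g|_\mu)^{-1}a\in K .
\end{equation}

It remains to show that $g_j=1$ for all large $j$. For $g\in K$ let $\|g\|$ be the least $n$ such that $g=e_0h_1e_1\cdots h_ne_n$, with $e_r\in E$ and $h_r\in D$. Take such a shortest expression for $g=g_j$. By \eqref{eq:sections}, for every letter $\nu$,
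\[
g|_\nu=h_1|_{e_1\cdots e_n\nu}\cdot h_2|_{e_2\cdots e_n\nu}\cdots h_n|_{e_n\nu}.
\]
Let $C$ be the block of $\lambda$, and let $n'$ be the number of indices $r$ with $e_r\cdots e_nC=C_0$. Recall that $o\in C_0$ and $o'\notin C_0$. If $e_r\cdots e_nC\ne C_0$, then the $r$-th factor above lies in $E$ for all $\nu\in C$. If $e_r\cdots e_nC=C_0$, then it lies in $D$ for all $\nu\in C$, and it is non-trivial for at most one $\nu\in C$. As $a$ normalizes $E$ and $D$, both \eqref{eq:g1} and \eqref{eq:g2} give $\|g_{j+1}\|\le n'$. Moreover, $g_{j+1}\in D$ if $n'=n$.

So for every $j$, either $\|g_{j+1}\|<\|g_j\|$ or $g_{j+1}\in D$. Therefore $g_j\in D$ for some $j$. For this $j$ we have $\lambda=\beta_j$, so $C$ is $C_1$ or $C_2$. Elements of $D$ have trivial sections on these blocks, and hence $g_{j+1}=g_{j+2}=\dots=1$.
\end{proof}

\begin{lemma}\label{lem:contains}
Let $Y\le K$ be a subgroup normalized by $\Gamma$ and by $\iota_o(\Gamma)$. Suppose that $Y|_\beta=Y$ for some letter $\beta$, and that $Y$ acts non-trivially on $\Omega^*$. Then $\widehat\Gamma\le Y$.
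\end{lemma}

\begin{proof}
The transitive group $E\le\Gamma$ normalizes $Y$. So, for every letter $\omega$, we have $Y|_\omega=Y$, and $\iota_\omega(\Gamma)$ normalizes $Y$. Let $n\ge1$ be least such that $Y$ acts non-trivially on $\Omega^n$.

Suppose that $n>1$. Then $Y$ fixes all letters, and there are $y\in Y$ and $\omega\in\Omega$ such that $z=y|_\omega$ acts non-trivially on $\Omega^{n-1}$. For every $e\in E$ we have $\iota_\omega([z,e])=[y,\iota_\omega(e)]\in Y$, so $[z,e]\in Y|_\omega=Y$. Hence the actions of $z$ and $E$ on $\Omega^{n-1}$ commute. Since the stabilizer of a letter in $E$ fixes no other letter, $z$ fixes all letters. Since $E$ is transitive, all sections of $z$ induce the same permutation of $\Omega^{n-2}$. But $\Omega$ is infinite and only finitely many of these sections are non-trivial. Thus $z$ acts trivially on $\Omega^{n-1}$, a contradiction.

Therefore some $y\in Y$ moves a letter $\omega$. For $x,x'\in\iota_\omega(\Gamma)$, the element $yx^{-1}y^{-1}\in\iota_{y\omega}(K)$ commutes with $x$ and $x'$, and so $[x,x']=[[x,y],x']\in Y$. As $\Gamma$ is perfect, $\Gamma\le Y|_\omega=Y$. Finally, $Y|_w=Y$ for all words $w$, so $Y$ contains every $\iota_w(\Gamma)$.
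\end{proof}

\subsection{Two elements whose conjugates generate enough}
Choose $q_1,q_2\in Q$ with $q_1i_0=i_1$ and $q_2i_0=i_2$. Put $\omega_*=q_1^{-1}q_2o$, and note that $\omega_*\notin C_0$. Let $x_1,\dots,x_l$ be generators of the subgroup $\langle\Gamma,\iota_o(\Gamma)\rangle\le\widehat\Gamma$, and let $m=l+2$. Define
\[
b_1=q_1,\qquad b_2=q_2,\qquad b_{j+2}=q_1\,\iota_{\omega_*}(x_j)\quad(1\le j\le l),
\]
and
\[
s=b_1t\,b_2t\cdots b_mt\,a=b_1\psi(b_2)\cdots\psi^{m-1}(b_m)\,a\,t^m\in\widehat\Gamma\,a\,t^m .
\]
Extend the sequence $(b_j)$ by the rule $b_{j+m}=ab_ja^{-1}$, and put $\beta_j=b_jo$. Every $b_j$ maps $C_0$ onto $C_1$ or $C_2$ and has trivial sections at all letters of $C_0$. Let $\gamma=(i_0,\delta')$, where $\delta'\ne\delta$ is the image of $\delta$ under the permutation of $\Delta$ induced by $a$. Then $\gamma\in C_0\setminus\{o\}$ and
\begin{equation}\label{eq:gamma}
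a\beta_j=b_j\gamma\qquad(1\le j\le m).
\end{equation}

\begin{prop}\label{prop:gen}
Let $J$ be a subgroup of $G_K$ containing $s$ and $gtg^{-1}$, for some $g\in B_K$. Then $\widehat\Gamma\le J$.
\end{prop}

\begin{proof}
Put $H=g^{-1}Jg$ and $X=H\cap K$. Then $t\in H$. We will show that $J\cap K$ satisfies the hypotheses of Lemma~\ref{lem:contains}.

\smallskip\noindent\emph{Step 1: $X$ is symmetric.}
We have $H\cap\iota_o(K)=tXt^{-1}=\iota_o(X)$, so $X|_o=X$ and $(\cj{a}{X})|_o=\cj{a}{X}$. The subgroup $H$ contains $g^{-1}sg\,t^{-m}\in B_Ka$. Conjugating by a large power of $t$, we find that $\iota_o(k)a\in H$ for some $k\in K$. This element normalizes $X$. So $\cj{a}{X}=\cj{\iota_o(k)^{-1}}{X}$, and $(\cj{a}{X})|_\omega=X|_\omega$ for all $\omega\ne o$. Hence $X$ is symmetric. By (S3),
\begin{equation}\label{eq:base}
X|_\omega\text{ is $a$-invariant for all }\omega\in C_0\setminus\{o\}.
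\end{equation}

\smallskip\noindent\emph{Step 2: a sequence of conjugates of $J$.}
Let $\mathcal J=\{\cj{h}{H}\mid h\in K\langle a\rangle\}$. Suppose that $J^*=\cj{h}{H}\in\mathcal J$, where $h=ka^n$ and $k\in K$. Then $\cj{t}{J^*}=\cj{\psi(h)}{H}$, and $\cj{t}{J^*}\cap K=\cj{\iota_o(k)a^n}{X}$. The section of this subgroup at $o$ is $\cj{h}{X}=J^*\cap K$. By (S1), its section at any $\omega\ne o$ is $X|_\omega$. So for every $b\in K$ we have $\cj{bt}{J^*}\in\mathcal J$ and, by \eqref{eq:subsec},
\begin{equation}\label{eq:step}
\begin{aligned}
(\cj{bt}{J^*}\cap K)|_{bo}&=\cj{b|_o}{(J^*\cap K)},\\
(\cj{bt}{J^*}\cap K)|_{b\omega}&=\cj{b|_\omega}{(X|_\omega)}\qquad(\omega\ne o).
\end{aligned}
\end{equation}

Since $s\in J$ and $t\in H$, the equality $J=\cj{g}{H}$ remains true if $g$ is replaced by
\[
s^ng\,t^{-mn}=(s^nt^{-mn})(t^{mn}g\,t^{-mn}).
\]
For large $n$ this element lies in $K\langle a\rangle$. So from now on we assume that $g\in K\langle a\rangle$. In particular, $J\in\mathcal J$.

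Define $J_1=J$ and $J_{j+1}=(b_jt)^{-1}J_j(b_jt)$. As $s\in J$, we have $J_{m+1}=\cj{a}{J_1}$, and hence $J_{j+m}=\cj{a}{J_j}$ for all $j$. Thus $J_{1+nm}\in\mathcal J$ for all $n\ge 0$. Also, $J_j\in\mathcal J$ whenever $J_{j+1}\in\mathcal J$. So all $J_j$ belong to $\mathcal J$. Put $X_j=J_j\cap K$. Then $X_{j+m}=\cj{a}{X_j}$, and \eqref{eq:step} gives
\begin{equation}\label{eq:Xj}
X_j|_{\beta_j}=X_{j+1},\qquad X_j|_{b_j\omega}=\cj{b_j|_\omega}{(X|_\omega)}\quad(\omega\ne o).
\end{equation}

\smallskip\noindent\emph{Step 3: the sequence $(X_j)$ is constant.}
By (S1), $X_1=\cj{g}{X}$ is conjugate in $K$ to a symmetric subgroup. The element $b_j$ maps $C_0$ onto the block of $\beta_j$ and has trivial sections on $C_0$. So \eqref{eq:base} and \eqref{eq:Xj} show that Lemma~\ref{lem:descent} applies, and $X_j$ is symmetric for large $j$. Since $X_{j+m}=\cj{a}{X_j}$, it follows from (S1) that every $X_j$ is symmetric.

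Let $Y=X|_\gamma$, which is $a$-invariant by \eqref{eq:base}. For $1\le j\le m$, equations \eqref{eq:Xj} and \eqref{eq:gamma}, together with (S2), give
\[
Y=X_j|_{b_j\gamma}=X_j|_{a\beta_j}=\cj{a}{(X_j|_{\beta_j})}=\cj{a}{X_{j+1}}.
\]
Hence $X_2=\dots=X_{m+1}=Y$. As $X_{m+1}=\cj{a}{X_1}$, also $J\cap K=X_1=Y$.

\smallskip\noindent\emph{Step 4: $Y$ is normalized by $\Gamma$ and $\iota_o(\Gamma)$.}
Consider the letter $\beta=q_2o$. We have
\[
\beta=\beta_2=b_1\omega_*=b_{j+2}\,\omega_*\qquad(1\le j\le l).
\]
Applying \eqref{eq:Xj} with the indices $2$, $1$ and $j+2$, we obtain
\[
Y|_\beta=Y,\qquad Y|_\beta=X|_{\omega_*},\qquad Y|_\beta=\cj{x_j}{(X|_{\omega_*})}.
\]
So $\cj{x_j}{Y}=Y$ for $j=1,\dots,l$.

\smallskip\noindent\emph{Step 5: $Y$ acts non-trivially on $\Omega^*$.}
Put
\[
g'=sg\,t^{-m}=b_1\psi(b_2)\cdots\psi^{m-1}(b_m)\,\psi^m(ag)\in L,\qquad c=g^{-1}g'\in L .
\]
Then $[s,gtg^{-1}]=g\cdot c\,\psi(c)^{-1}\cdot g^{-1}$ lies in $J\cap K=Y$. Suppose that this element acts trivially on $\Omega^*$. Then $c$ and $\psi(c)$ act in the same way, so $c(o^{n+1})=o\,c(o^n)$, and $c$ fixes $o^n$ for all $n$. Therefore
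\[
g(o^{m+n})=g'(o^{m+n})=\beta_1\cdots\beta_m\;a\bigl(g(o^n)\bigr)\qquad(n\ge0).
\]
Now $\beta_j\ne o$, and $a$ acts letter by letter and fixes $o$. So the number of letters other than $o$ in $g(o^n)$ is unbounded as $n\to\infty$. On the other hand, $g\in K\langle a\rangle$, the element $a$ fixes $o^n$, and each element of $E\cup D$ changes at most one letter of a word. So this number is bounded, a contradiction.

\smallskip
By Steps 4 and 5 and Lemma~\ref{lem:contains}, $\widehat\Gamma\le Y\le J$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:fp} and~\ref{thm:amen}]
For Theorem~\ref{thm:fp} take $Q$ as in case (a) and $\Gamma=K$. For Theorem~\ref{thm:amen} take $Q$ as in case (b) and $\Gamma=E$. Let $G=G_\Gamma$ and $N=N_\Gamma$. Claim (i) holds by construction, and (ii) is Proposition~\ref{prop:nonIG}. In view of Lemma~\ref{lem:fp}, it remains to prove (iii) and (iv).

A subgroup of $G$ properly containing $N$ has the form $G_1=B_\Gamma\rtimes(P_1\times\langle t\rangle)$, where $P_1\le P$ properly contains $P_0$. The group $P_1$ is finitely generated and virtually abelian, so it has a finite invariable generating set $S_1$. Choose $a\in S_1\setminus P_0$, define $s\in G_1$ using this element $a$, and put
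\[
S=(S_1\setminus\{a\})\cup\{t,s\}.
\]
Let $J\le G_1$ contain a $G_1$-conjugate of every element of $S$. The image of $J$ in $P_1\times\langle t\rangle$ contains the central element $t$ and a conjugate of $at^m$. It therefore contains a conjugate of every element of $S_1$, and so $G_1=JB_\Gamma$. It follows that $J$ contains $B_\Gamma$-conjugates of $s$ and of $t$. After conjugating $J$ by an element of $B_\Gamma$, we may assume that $s\in J$.

Proposition~\ref{prop:gen} now gives $\widehat\Gamma\le J$. Since $s\in\widehat\Gamma at^m$, we get $at^m\in J$. Hence $J$ contains
\[
(at^m)^{-n}\,\widehat\Gamma\,(at^m)^n=t^{-mn}\,\widehat\Gamma\,t^{mn}
\]
for all $n\ge0$. Thus $B_\Gamma\le J$ and $J=G_1$. By Remark~\ref{rem:equiv}, $S$ invariably generates $G_1$, which proves (iii).

If $F$ is cyclic, then so is $P$. For $G_1=G$ we can take $S_1=\{a\}$, where $a$ generates $P$. Then $S=\{t,s\}$, which proves (iv).
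\end{proof}

\section{Free solvable groups that are not FIG}\label{sec:solv}

\begin{proof}[Proof of Theorem~\ref{thm:solv}]
Finitely generated metabelian groups are FIG by \cite[Proposition 2.11]{KLS}. Since FIG passes to quotients, it is enough to show that the free solvable group $G$ of rank $2$ and derived length $3$ is not FIG. Let $x,y$ be its free generators, and let $S\subset G$ be a finite set. We will construct a transitive action of $G$ on an infinite set in which every element of $S$ has a fixed point.

View $\Sym(3)$ as the affine group of $\Z/3\Z$, and let $r_c$ be the involution $z\mapsto c-z$. The group $\Sym(3)\wr\Z$ has derived length $3$ and acts on the set $V$ of finitely supported functions $v\colon\Z\to\Z/3\Z$. An element $f$ of the base group acts by $(fv)(j)=f(j)\bigl(v(j)\bigr)$, and the generator $\tau$ of $\Z$ acts by $(\tau v)(j)=v(j-1)$.

Suppose that every element of $S$ has length at most $\ell\ge1$ in the generators $x,y$. Choose an integer $k>2\ell$ divisible by $\ell!$. Let $\alpha$ be the involution in the base group given by
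\[
\alpha(0)=\alpha(k)=r_1,\qquad\alpha(2k)=r_0,\qquad\alpha(j)=1\ \text{ for all other } j .
\]
Let $G$ act on $V$ through the homomorphism $x\mapsto\alpha$, $y\mapsto\tau$. The commutator $[\alpha,\tau^{2k}\alpha\tau^{-2k}]$ is supported at the single point $2k$, where its value is the non-trivial translation $[r_0,r_1]$. Its conjugates by powers of $\tau$ generate all translations of $V$, so the action is transitive.

Let $s\in S$. Replacing $s$ by its inverse if necessary, we can write its image as $f\tau^m$, where $0\le m\le\ell$ and $f$ is a product of the elements $\tau^j\alpha\tau^{-j}$ with $|j|\le\ell$. These involutions have pairwise disjoint supports, because $k>2\ell$. So there are $\varepsilon_j\in\{0,1\}$, $|j|\le\ell$, such that
\[
f(j)=f(j+k)=r_1^{\varepsilon_j},\qquad f(j+2k)=r_0^{\varepsilon_j}\qquad(|j|\le\ell),
\]
and $f$ is trivial elsewhere.

If $m=0$, then every $f(j)$ has a fixed point in $\Z/3\Z$, and almost all of them fix $0$. So $s$ has a fixed point in $V$.

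If $m>0$, define $v\colon\Z\to\Z/3\Z$ by $v(j)=0$ for $j<-\ell$ and by $v(j)=f(j)\bigl(v(j-m)\bigr)$ for $j\ge-\ell$. Let $n>2k+\ell$, and let $\varepsilon$ be the sum of the $\varepsilon_j$ over all $j\equiv n\pmod m$ with $|j|\le\ell$. Since $m$ divides $k$, the recursion gives
\[
v(n)=r_0^{\varepsilon}\,r_1^{\varepsilon}\,r_1^{\varepsilon}(0)=r_0^\varepsilon(0)=0 .
\]
So $v\in V$, and $f\tau^mv=v$ by construction.

Thus every element of $S$ has a fixed point in $V$. By Remark~\ref{rem:equiv}, $S$ does not invariably generate $G$.
\end{proof}

\end{document}
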